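\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{The Dry Ten Martini Problem off the Real Axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that every labeled gap of the almost Mathieu
operator is open, for all irrational frequencies and all nonzero couplings.
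Borgnia and Faust proved this by following the maximum of the logarithmic
potential inside a gap as the coupling grows. We apply their diagonal identity
at a fixed distance above the real axis. There each label determines one energy
at every coupling, whether or not its gap is open, and the potential at that
energy is nondecreasing in the coupling. No gap has to be continued. We also
prove, in about a page each, the two results that their argument imports: gap
opening at small coupling, and the Bourgain--Jitomirskaya bound on the spectrum.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Fix an irrational frequency $\alpha$, and put $\Theta=2\pi\alpha$ and
$\omega=e^{\ii\Theta}$. The almost Mathieu operator with coupling
$\lambda\in\R$ and phase $\varphi$ acts on $\ell^2(\Z)$ by
\begin{align}
  (h_{\lambda,\varphi}\psi)_j
  &=\psi_{j+1}+\psi_{j-1}+2\lambda\cos(\varphi+j\Theta)\psi_j .
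\end{align}
All phases give the same spectrum $\Sigma_\lambda$ \cite{AS}. An \emph{open
gap} is a bounded component of $\R\setminus\Sigma_\lambda$.

To treat all phases together, let $(U\psi)_j=\psi_{j+1}$ and
$(V\psi)_j=e^{\ii(\varphi+j\Theta)}\psi_j$, regarded as operator-valued
functions of $\varphi$. The $C^*$-algebra they generate contains the family
$\varphi\mapsto h_{\lambda,\varphi}$ and its resolvent,
\begin{align}
  H_\lambda&=U+U^*+\lambda(V+V^*),\qquad
  R_\lambda(z)=(z-H_\lambda)^{-1}\quad(z\notin\Sigma_\lambda).
\end{align}
Let $(e_j)$ be the standard basis and
$\tau(A)=\frac1{2\pi}\int_0^{2\pi}\langle e_0,A(\varphi)e_0\rangle\dd\varphi$.
Then
\begin{align}
  UV&=\omega VU,\qquad \tau(1)=1,\qquad
  \tau(U^jV^k)=0\quad\text{for }(j,k)\neq(0,0).
  \label{eq:rules}
\end{align}
These rules imply $\tau(AB)=\tau(BA)$ throughout the algebra.

\subsection{Density of states and gap labels}
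\begin{definition}[Density of states]
The probability measure $\nu_\lambda$ and its distribution function $N_\lambda$
are given by
\begin{align}
  \int F\dd\nu_\lambda&=\tau(F(H_\lambda))\quad(F\text{ continuous}),\qquad
  N_\lambda(E)=\nu_\lambda((-\infty,E]).
\end{align}
\end{definition}
We use two basic facts \cite{AS}. The support of $\nu_\lambda$ is
$\Sigma_\lambda$. Also, at each phase, the normalized eigenvalue counting
measures of the restrictions to $[1,M]$ converge weakly to $\nu_\lambda$;
indeed, their moments converge by equidistribution.

The moments of $\nu_\lambda$ can be computed from \eqref{eq:rules} alone. They
are therefore unchanged when $(U,V)$ is replaced by any of the pairs
\begin{align}
  (U,-V),\qquad (V,U^*),\qquad (U,VU),
  \label{eq:pairs}
\end{align}
which obey the same rules. The first two give the sign symmetry and
Aubry--Andr\'e duality \cite{AA}:
\begin{align}
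  N_{-\lambda}(E)&=N_\lambda(E)=N_{1/\lambda}(E/\lambda),\qquad
  \Sigma_{-\lambda}=\Sigma_\lambda=\lambda\Sigma_{1/\lambda}
  \qquad(\lambda>0).
  \label{eq:duality}
\end{align}
The third is used in Appendix~\ref{app:bound}.

By the gap labeling theorem \cite{JM,DS}, the value of $N_\lambda$ on an open
gap is the fractional part $\{n\alpha\}$ for some integer $n\neq0$, called the
\emph{label}. This explains the problem below but is not used in the proof.

\subsection{The Dry Ten Martini problem}
Following a question of Kac, Simon \cite{Simon} asked whether $\Sigma_\lambda$
is a Cantor set and, more strongly, whether every label occurs. Avila and
Jitomirskaya \cite{AJ} answered the first question. For the second, the
\emph{dry} problem, Choi--Elliott--Yui \cite{CEY} treated a class of Liouville
frequencies, and Helffer--Kerdelhu\'e--Sj\"ostrand \cite{HKS} opened each gap
at small coupling. For $|\lambda|\neq1$, the Diophantine case is due to Puig
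\cite{Puig} and Avila--Jitomirskaya \cite{AJ2}, and the general case to
Avila--You--Zhou \cite{AYZ}.

Riedel \cite{Riedel} proposed to reach all couplings through the critical
points of the logarithmic potential of $\nu_\lambda$. Borgnia and Faust
\cite{BF} found an identity showing that the critical values are monotone in
the coupling, and obtained the full result. Their method has since been carried
to the unitary almost Mathieu operator \cite{BFL} and the extended Harper model
\cite{Cav}.\footnote{Work of Avila--You--Zhou on the critical case is reported
in \cite{GJY}, and a 2026 revision of \cite{Riedel} is reported in \cite{Cav}.
We have not seen these two manuscripts and make no comparison with them.}

\begin{theorem}[Dry Ten Martini {\cite[Theorem~1.5]{BF}}]
\label{thm:main}
Let $\alpha$ be irrational, $\lambda\neq0$, and $n\in\Z\setminus\{0\}$. Then
$N_\lambda=\{n\alpha\}$ on some open gap of $\Sigma_\lambda$.
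\end{theorem}

The proof in \cite{BF} follows the maximum of the potential in a gap. That
point is defined only while the gap is open, which is the thing to be proved.
One must therefore show that the maximum is attained, using continuity of the
Lyapunov exponent, then construct local branches, check that they keep their
label, and extend them by compactness
\cite[Lemmas~3.3, 3.4, 3.9 and Theorem~3.10]{BF}.

We work instead on a line $\Im z=s>0$, where the label selects exactly one
point at every coupling, so these steps disappear. Monotonicity also becomes
more direct: it is the imaginary part of a single summation over a cone. The
diagonal identity behind that summation is due to Borgnia and Faust, and we
reprove it in Section~\ref{sec:cone}.

Two inputs remain, both known and both cited in \cite{BF}: a seed gap at small
coupling \cite{HKS}, and an upper bound for the potential on the spectrum
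\cite{BJ}. With these granted, Sections~\ref{sec:cone}--\ref{sec:mono} are the
whole proof. Appendices~\ref{app:seed} and~\ref{app:bound} derive them from
Sturm oscillation and Lagrange interpolation, respectively. Thus no part of the
argument rests on large deviations, the avalanche principle, reducibility, or
continuity of the Lyapunov exponent.

\section{Restricting to a Cone}
\label{sec:cone}
Let $z$ lie in the open upper half-plane $\C_+$, and put
$\zeta=e^{\ii\pi\alpha}$. The Fourier coefficients of the resolvent are
\begin{align}
  u_{j,k}&=\tau(R_\lambda(z)W_{j,k}),\qquad W_{j,k}=\zeta^{-jk}U^jV^k .
\end{align}
The $W_{j,k}$ are orthonormal for the inner product $\tau(A^*B)$, so
$u\in\ell^2(\Z^2)$ by Bessel's inequality. The following pair of equations
appears in \cite{Riedel,BF}.

\begin{lemma}[Resolvent equations]
\label{lem:equations}
For $(j,k)\neq(0,0)$ and either choice of sign,
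\begin{align}
  zu_{j,k}&=\zeta^{\pm k}u_{j+1,k}+\zeta^{\mp k}u_{j-1,k}
  +\lambda\zeta^{\mp j}u_{j,k+1}+\lambda\zeta^{\pm j}u_{j,k-1}.
  \label{eq:pair}
\end{align}
\end{lemma}
\begin{proof}
Write $R=R_\lambda(z)$. Since $RH_\lambda=H_\lambda R=zR-1$ and
$\tau(W_{j,k})=0$, cyclicity gives
\begin{align*}
  zu_{j,k}&=\tau(RH_\lambda W_{j,k})=\tau(RW_{j,k}H_\lambda).
\end{align*}
By \eqref{eq:rules}, $U^{\pm1}W_{j,k}=\zeta^{\pm k}W_{j\pm1,k}$ and
$V^{\pm1}W_{j,k}=\zeta^{\mp j}W_{j,k\pm1}$. Multiplication on the right gives
the same formulas with $\zeta^{-1}$ in place of $\zeta$.
\end{proof}

\begin{lemma}[Cone inequality]
\label{lem:cone}
If $\lambda>0$ and $z\in\C_+$, then
$\Im\bigl(u_{0,0}\,\overline{u_{0,\pm1}}\bigr)\geq0$.
\end{lemma}
\begin{proof}
Let $\Lambda=\{(j,k):|j|\leq k\}$. Give a site $x=(j,k)\in\Lambda$ the weight
$\rho_x=1$ if $|j|<k$, and $\rho_x=\frac12$ if $|j|=k$. Give a nearest-neighbor
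bond $x\sim y$ the real weight $t_{xy}=\cos(\pi\alpha k)$ if it lies in row
$k$, and $t_{xy}=\lambda\cos(\pi\alpha j)$ if it lies in column $j$. We claim
that
\begin{align}
  z\rho_xu_x&=\sum_{y\in\Lambda,\ y\sim x}t_{xy}u_y
  \qquad(x\in\Lambda\setminus\{0\}).
  \label{eq:cone}
\end{align}
This is the diagonal identity of \cite[Lemmas~B.2 and~B.3]{BF}.

If $|j|<k$, all four neighbors lie in $\Lambda$, and \eqref{eq:cone} is the
average of the two equations \eqref{eq:pair}. If $j=\sigma k$ with
$\sigma=\pm1$ and $k\geq1$, group the neighbors inside and outside $\Lambda$ as
\begin{align*}
  X&=u_{j-\sigma,k}+\lambda u_{j,k+1},\qquad
  Y=u_{j+\sigma,k}+\lambda u_{j,k-1}.
\end{align*}
Then \eqref{eq:pair} reads $zu_x=\zeta^kX+\zeta^{-k}Y=\zeta^{-k}X+\zeta^kY$.
As $\alpha$ is irrational, $\zeta^k\neq\zeta^{-k}$. Hence $X=Y$ and
$\frac12zu_x=\cos(\pi\alpha k)X$, which is \eqref{eq:cone}.

Multiply \eqref{eq:cone} by $\overline{u_x}$ and sum over
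$x\in\Lambda\setminus\{0\}$; the sums converge absolutely. A bond avoiding the
origin is counted in both directions and contributes a real number. The only
other bond joins $(0,0)$ to $(0,1)$. Therefore
\begin{align}
  \lambda\Im\bigl(u_{0,0}\,\overline{u_{0,1}}\bigr)
  &=\Im z\sum_{x\in\Lambda\setminus\{0\}}\rho_x|u_x|^2\geq0 .
  \label{eq:flux}
\end{align}
The sequence $(u_{-j,-k})$ also satisfies \eqref{eq:pair}, so the same argument
applies to $u_{0,-1}$.
\end{proof}

\section{Proof of Main Result}
\label{sec:main}
We attach to each label a height that is defined at every coupling. A seed gap
bounds this height from below, monotonicity carries the bound to larger
couplings, and letting the energy approach the real axis produces the gap.

\subsection{The complex potential}
\begin{definition}[Logarithmic potentials]
Set
\begin{align}
  \eta_\lambda(z)&=\int\log|z-t|\dd\nu_\lambda(t)\quad(z\in\C),\qquad
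  w_\lambda(z)=\int\log(z-t)\dd\nu_\lambda(t)\quad(z\in\C_+),
\end{align}
where $0<\arg(z-t)<\pi$.
\end{definition}
Up to normalization, $w_\lambda$ is the Floquet exponent of Johnson and Moser
\cite{JM}. It extends analytically across $\R\setminus\Sigma_\lambda$, with
\begin{align}
  w_\lambda(E)&=\eta_\lambda(E)+\ii\pi\bigl(1-N_\lambda(E)\bigr)
  \qquad(E\in\R\setminus\Sigma_\lambda).
  \label{eq:boundary}
\end{align}
The function $\eta_\lambda\colon\C\to[-\infty,\infty)$ is upper semicontinuous,
being the infimum over $\varepsilon>0$ of the continuous functions
$\int\log(|z-t|+\varepsilon)\dd\nu_\lambda(t)$.

\begin{theorem}[Spectral bound; Bourgain--Jitomirskaya \cite{BJ}]
\label{thm:bound}
If $0<\lambda\leq1$ and $E\in\Sigma_\lambda$, then $\eta_\lambda(E)\leq0$.
\end{theorem}
This follows from \cite[Corollary~2]{BJ} and the Thouless formula. A direct
proof is in Appendix~\ref{app:bound}.

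\begin{lemma}[Derivatives]
\label{lem:derivatives}
The function $w_\lambda(z)$ is $C^1$ on $\R\times\C_+$, and
\begin{align}
  \partial_zw_\lambda&=u_{0,0},\qquad \Im u_{0,0}<0,\qquad
  \partial_\lambda w_\lambda=-(u_{0,1}+u_{0,-1}).
\end{align}
\end{lemma}
\begin{proof}
The first two statements follow from $u_{0,0}=\int(z-t)^{-1}\dd\nu_\lambda(t)$.
By cyclicity,
$\partial_\lambda\tau(F(H_\lambda))=\tau\bigl(F'(H_\lambda)(V+V^*)\bigr)$ for
polynomials $F$. Approximation in $C^1$ on compact intervals extends this to
$F(t)=\log(z-t)$, giving the third. Both derivatives are jointly continuous,
because $R_\lambda(z)$ is.
\end{proof}

\subsection{The height above the axis}
Fix $\kappa\in(0,\pi)$. By \eqref{eq:boundary}, the label $n$ corresponds to
$\kappa=\pi(1-\{n\alpha\})$.

\begin{lemma}[Labeled energy]
\label{lem:point}
For each $s>0$ and $\lambda\in\R$ there is exactly one point $z_s(\lambda)$
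with
\begin{align}
  \Im z_s(\lambda)&=s,\qquad \Im w_\lambda(z_s(\lambda))=\kappa .
\end{align}
It is a $C^1$ function of $\lambda$, and for fixed $\lambda$ it stays bounded
as $s\to0$.
\end{lemma}
\begin{proof}
The function $x\mapsto\Im w_\lambda(x+\ii s)$ has derivative $\Im u_{0,0}<0$,
and limits $\pi$ at $-\infty$ and $0$ at $+\infty$. This gives existence and
uniqueness, and the implicit function theorem gives regularity. Since $\kappa$
is an average of $\arg(z_s(\lambda)-t)$ over $|t|\leq2+2|\lambda|$, it equals
this argument for some such $t$. Thus $z_s(\lambda)=t+s(\cot\kappa+\ii)$.
\end{proof}

Define the \emph{height}
\begin{align}
  L_s(\lambda)&=\eta_\lambda(z_s(\lambda)),\qquad\text{so that}\qquad
  w_\lambda(z_s(\lambda))=L_s(\lambda)+\ii\kappa .
  \label{eq:height}
\end{align}

\begin{theorem}[Monotonicity]
\label{thm:mono}
For every $\kappa\in(0,\pi)$ and $s>0$, the height $L_s$ is nondecreasing on
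$[0,\infty)$.
\end{theorem}
Section~\ref{sec:mono} deduces this from Lemma~\ref{lem:cone}.

\subsection{Comparison with a seed}
\begin{theorem}[Seed gaps; Helffer--Kerdelhu\'e--Sj\"ostrand \cite{HKS}]
\label{thm:seed}
Let $n\neq0$. For all sufficiently small $\lambda>0$ there is a real
$E\notin\Sigma_\lambda$ with $N_\lambda(E)=\{n\alpha\}$.
\end{theorem}
A direct proof is in Appendix~\ref{app:seed}.

\begin{lemma}[Height above a gap]
\label{lem:above}
Let $\lambda>0$, and let $E\in\R\setminus\Sigma_\lambda$ satisfy
$\Im w_\lambda(E)=\kappa$. Then $L_s(\lambda)>\eta_\lambda(E)>0$ for every
$s>0$.
\end{lemma}
\begin{proof}
With $z=z_s(\lambda)$,
\begin{align*}
  \frac{L_s(\lambda)-\eta_\lambda(E)}{z-E}
  &=\frac{w_\lambda(z)-w_\lambda(E)}{z-E}
  =\int_0^1w_\lambda'\bigl(E+t(z-E)\bigr)\dd t .
\end{align*}
The right side has negative imaginary part, and so does $1/(z-E)$. Hence the
real number $L_s(\lambda)-\eta_\lambda(E)$ is positive.\footnote{This is the
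argument of the Noshiro--Warschawski univalence criterion.}

For the second inequality, Jensen's formula gives
$\eta_0(z)=\frac1{2\pi}\int_0^{2\pi}\log|z-2\cos\theta|\dd\theta\geq0$ for all
$z$. Every point of $\C_+$ is $z_s(\lambda)$ for some choice of $s$ and
$\kappa$, so Theorem~\ref{thm:mono} gives $\eta_\lambda\geq0$ on $\C_+$. On a
real interval around $E$, the function $\eta_\lambda$ is therefore nonnegative.
It is also strictly concave there, so $\eta_\lambda(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:duality} we may assume $0<\lambda\leq1$. Put
$\kappa=\pi(1-\{n\alpha\})$. Theorem~\ref{thm:seed} gives
$\lambda_0\in(0,\lambda)$ and a real $E_0\notin\Sigma_{\lambda_0}$ with
$\Im w_{\lambda_0}(E_0)=\kappa$. By Theorem~\ref{thm:mono} and
Lemma~\ref{lem:above},
\begin{align}
  \eta_\lambda(z_s(\lambda))=L_s(\lambda)\geq L_s(\lambda_0)
  >\eta_{\lambda_0}(E_0)>0\qquad\text{for all }s>0 .
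\end{align}
Let $E\in\R$ be a limit point of $z_s(\lambda)$ as $s\to0$. Upper
semicontinuity gives $\eta_\lambda(E)\geq\eta_{\lambda_0}(E_0)>0$, so
$E\notin\Sigma_\lambda$ by Theorem~\ref{thm:bound}. Then $w_\lambda$ is
continuous at $E$, so $\Im w_\lambda(E)=\kappa$, that is,
$N_\lambda(E)=\{n\alpha\}$. As $0<\{n\alpha\}<1$, there is spectrum on both
sides of $E$. Hence $E$ lies in an open gap with label $n$.
\end{proof}

\section{Proof of Monotonicity}
\label{sec:mono}
\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $\lambda>0$, and evaluate $u$ at $z=z_s(\lambda)$. Differentiating
\eqref{eq:height} by Lemma~\ref{lem:derivatives} gives
\begin{align}
  L_s'(\lambda)&=u_{0,0}\,z_s'(\lambda)-(u_{0,1}+u_{0,-1}).
\end{align}
Both $L_s'(\lambda)$ and $z_s'(\lambda)$ are real. Multiply by
$\overline{u_{0,0}}$ and take imaginary parts:
\begin{align}
  L_s'(\lambda)\,\Im\overline{u_{0,0}}
  &=\Im\bigl(u_{0,0}\,\overline{u_{0,1}}\bigr)
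  +\Im\bigl(u_{0,0}\,\overline{u_{0,-1}}\bigr).
  \label{eq:response}
\end{align}
The right side is nonnegative by Lemma~\ref{lem:cone}, and
$\Im\overline{u_{0,0}}>0$. So $L_s'\geq0$ on $(0,\infty)$, and $L_s$ is
continuous at $0$.
\end{proof}

\begin{remark}
Since $\Im\overline{u_{0,0}}=s\norm{u}^2$, equations \eqref{eq:flux} and
\eqref{eq:response} identify $\lambda L_s'(\lambda)$ with the weighted share of
$\norm{u}^2$ carried by the two vertical cones, the origin excluded. This is
the formula of \cite[Theorem~4.1]{BF}, with $z_s(\lambda)$ in place of the gap
maximum. Lemma~\ref{lem:cone} also says that
$\Im(\partial_\lambda w_\lambda/\partial_zw_\lambda)\geq0$ on $\C_+$, which is
the sign condition in Loewner's equation.
\end{remark}

\appendix

\section{Proof of the Seed Theorem}
\label{app:seed}
We construct two approximate solutions that oscillate at the same rate, at
energies separated by much more than the error. The separation is a
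quantitative form of Ince's argument \cite{Ince}, which Puig \cite{Puig}
brought to this problem. For other treatments of small coupling, see \cite{HKS}
and \cite[Section~3]{Cav}; the latter also uses a finite matrix of harmonics.

We use Sturm's oscillation theorem in the following form
\cite[Chapter~4]{Teschl}. Let $T$ be real, symmetric and tridiagonal, with
positive off-diagonal entries, and let $\psi\neq0$ be a real sequence with
$T\psi=E\psi$. Then the number of eigenvalues of $T|_{[1,M]}$ above $E$ differs
by at most an absolute constant from the number of sign changes of $\psi$ on
$[1,M]$.

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Write $h=h_{\lambda,0}$. This operator is unchanged by $\alpha\mapsto-\alpha$,
so we may assume $n>0$. Put $\kappa=\pi(1-\{n\alpha\})$, so that
$\kappa+n\Theta\equiv-\kappa\pmod{2\pi}$. Constants below depend only on
$\alpha$ and $n$.

\emph{Step 1: two energies.}
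The plane waves $v_k(j)=e^{\ii(\kappa+k\Theta)j}$ satisfy
\begin{align}
  hv_k&=d_kv_k+\lambda(v_{k-1}+v_{k+1}),\qquad d_k=2\cos(\kappa+k\Theta).
  \label{eq:waves}
\end{align}
Here $d_{n-k}=d_k$, and by irrationality $d_k=d_0$ only for $k=0,n$. Let $J$ be
the tridiagonal matrix indexed by $-n\leq k\leq2n$, with diagonal entries $d_k$
and off-diagonal entries $\lambda$. It commutes with the reflection
$k\mapsto n-k$. At $\lambda=0$, the eigenvalue $d_0$ is simple on each of the
even and odd subspaces. For small $\lambda>0$ there are therefore real unit
eigenvectors, one even and one odd, with
\begin{align*}
  Jf^\pm&=E^\pm f^\pm,\qquad f^\pm=(e_0\pm e_n)/\sqrt2+O(\lambda),\qquad
  E^\pm=d_0+O(\lambda).
\end{align*}
For $k=-n,\dots,-1$ in turn, row $k$ of the eigenvalue equation gives
$|f^\pm_k|\leq C\lambda|f^\pm_{k+1}|$, because $E^\pm-d_k$ stays away from
zero. Hence
\begin{align}
  |f^\pm_{-n}|=|f^\pm_{2n}|&=O(\lambda^n).
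  \label{eq:tails}
\end{align}
The eigenvalues of $J$ are simple, since $\lambda\neq0$. The corner entry of
$(z-J)^{-1}$ is $\lambda^{3n}/\det(z-J)$, and its residue at $E^+$ gives
\begin{align*}
  \lambda^{3n}&=f^+_{-n}f^+_{2n}
  \prod_{E'\in\sigma(J)\setminus\{E^+\}}(E^+-E').
\end{align*}
The factors in the product are bounded, and one of them is $E^+-E^-$. So
\eqref{eq:tails} yields
\begin{align}
  |E^+-E^-|&\geq c\lambda^n .
  \label{eq:splitting}
\end{align}

\emph{Step 2: two solutions.}
Let $\psi^+=\Re\sum_kf^+_kv_k$ and $\psi^-=\Im\sum_kf^-_kv_k$. By
\eqref{eq:waves} and \eqref{eq:tails}, uniformly in $j$,
\begin{gather*}
  \psi^+_j=\sqrt2\cos\kappa j+O(\lambda),\qquad
  \psi^-_j=\sqrt2\sin\kappa j+O(\lambda),\\
  r^\pm_j:=\bigl((E^\pm-h)\psi^\pm\bigr)_j=O(\lambda^{n+1}).
\end{gather*}
Since $\sin\kappa\neq0$, the vectors $(\psi^\pm_{2j},\psi^\pm_{2j+1})$ are
bounded away from zero. Each is sent to $(r^\pm_{2j},r^\pm_{2j+1})$ by a real
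symmetric $2\times2$ matrix of norm $O(\lambda^{n+1})$, namely a multiple of a
reflection. The direct sum $B^\pm$ of these blocks is tridiagonal, and
\begin{align}
  (h+B^\pm)\psi^\pm&=E^\pm\psi^\pm,\qquad
  \norm{B^\pm}\leq\varepsilon:=C\lambda^{n+1}<1 .
\end{align}

\emph{Step 3: counting.}
The sequences $\cos\kappa j$ and $\sin\kappa j$ have $\kappa M/\pi+O(1)$ sign
changes on $[1,M]$. So do $\psi^\pm$. Indeed, a small error can alter only the
sign of a term near zero. The two neighbors of such a term are bounded away
from zero and have opposite signs, so the three terms contain one sign change
in any case.

By Sturm's theorem, the proportion of eigenvalues of $(h+B^\pm)|_{[1,M]}$ that
are at most $E^\pm$ tends to $1-\kappa/\pi=\{n\alpha\}$. Removing $B^\pm$ moves
each eigenvalue by at most $\varepsilon$. Hence $N_\lambda(E)\geq\{n\alpha\}$
for $E>\min(E^+,E^-)+\varepsilon$, and $N_\lambda(E)\leq\{n\alpha\}$ for
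$E<\max(E^+,E^-)-\varepsilon$. For small $\lambda$, \eqref{eq:splitting} shows
that both hold on a nonempty open interval. There $N_\lambda=\{n\alpha\}$ is
constant, so the interval misses $\operatorname{supp}\nu_\lambda=\Sigma_\lambda$.
\end{proof}

\section{Proof of the Spectral Bound}
\label{app:bound}
We apply Jitomirskaya's interpolation of box determinants \cite{Jit} in the
chiral gauge (see \cite{BJK} and the references there). In this gauge the
determinant of a box of length $M$ has degree at most $M/2$ in the phase,
rather than $M$. The translates of the box that cover a given site then supply
almost enough interpolation nodes, and the few remaining harmonics are
negligible when $\lambda\leq1$.

All $o(\cdot)$ terms below are uniform in the phase and in the position of the
intervals involved. We begin with standard estimates; compare
\cite[Section~9]{AJ}.

\begin{lemma}[Products and interpolation]
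\label{lem:interpolation}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $0\leq r\leq1$. For $|\xi|=1$ and intervals $I\subset\Z$ with
$|I|\leq M$, we have $\prod_{j\in I}|1+r\xi\omega^j|\leq e^{o(M)}$.
\item[(b)] Let $q$ be a continued fraction denominator of $\alpha$, and let $P$
be a linear combination of $q$ consecutive harmonics $e^{\ii k\varphi}$. For
every $\varphi_0$,
\begin{align*}
  \max_\varphi|P(\varphi)|&\leq e^{o(q)}\max_{0\leq j<q}|P(\varphi_0+j\Theta)|.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $\log|1+r\xi|$ has mean zero on the circle. It has continuous
majorants of arbitrarily small mean, and their averages along the rotation
converge uniformly.

(b) Up to a unimodular factor, $P$ is a polynomial of degree less than $q$ in
$\xi=e^{\ii(\varphi-\varphi_0)}$. It suffices to bound the Lagrange polynomials
$\prod_{k\neq j}(\xi-\omega^k)/(\omega^j-\omega^k)$, with $0\leq j,k<q$, by
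$e^{o(q)}$. Part (a) bounds the numerators. The denominators have modulus
$S_jS_{q-1-j}$, where $S_j=\prod_{k=1}^j|1-\omega^k|$, and (a) gives
$S_j\geq e^{-o(q)}S_{q-1}$. It remains to bound $S_{q-1}$ from below.

Let $p/q$ be the convergent, with $q\geq4$, and let $\norm{\cdot}$ denote
distance to $\Z$. For $0<k<q$,
\begin{align*}
  |1-\omega^k|&=2\sin\pi\norm{k\alpha},\qquad
  \norm{k\alpha}\geq\max\Bigl\{\norm{kp/q}-\frac1q,\ \frac1{2q}\Bigr\}.
\end{align*}
Now $\prod_{k=1}^{q-1}2\sin\pi\norm{kp/q}=q$. Lowering every distance by $1/q$
removes the two largest factors, each at most $2$, and creates two zero
distances, for which we use $1/(2q)$ instead. Thus
$S_{q-1}\geq(q/4)(2/q)^2=1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
\emph{Step 1: the chiral gauge.}
By the third pair in \eqref{eq:pairs}, $\nu_\lambda$ is also the density of
states of $K=(1+\lambda V)U+U^*(1+\lambda V^*)$, that is, of the operators
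\begin{align*}
  (K_\varphi\psi)_j&=c_j\psi_{j+1}+\overline{c_{j-1}}\,\psi_{j-1},\qquad
  c_j=1+\lambda e^{\ii(\varphi+j\Theta)}.
\end{align*}
Put $D_I=\det(z-K_\varphi|_I)$, with $D_\emptyset=1$, and $D_M=D_{[1,M]}$.
Translating $I$ by $j$ replaces $\varphi$ by $\varphi+j\Theta$. We have
\begin{align}
  D_M&=zD_{M-1}-|c_{M-1}|^2D_{M-2},\qquad
  |c_j|^2=1+\lambda^2+2\lambda\cos(\varphi+j\Theta),
  \label{eq:recurrence}
\end{align}
and consequently, for $M\geq2$,
\begin{align}
  A_M&:=\begin{pmatrix}z&-|c_{M-1}|^2\\1&0\end{pmatrix}\cdots
  \begin{pmatrix}z&-|c_0|^2\\1&0\end{pmatrix}
  =\begin{pmatrix}D_{[1,M]}&-|c_0|^2D_{[2,M]}\\
  D_{[1,M-1]}&-|c_0|^2D_{[2,M-1]}\end{pmatrix}.
  \label{eq:transfer}
\end{align}
By subadditivity, $M^{-1}\log\max_\varphi\norm{A_M}$ converges to its infimum
$\gamma(z)$, which is thus upper semicontinuous in $z$. For nonreal $z$,
convergence of the eigenvalue counting measures gives
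$M^{-1}\log|D_M|\to\eta_\lambda(z)$, so $\eta_\lambda(z)\leq\gamma(z)$. For real
$E$ we have $\eta_\lambda(E)\leq\eta_\lambda(E+\ii s)$, and letting $s\to0$
gives $\eta_\lambda(E)\leq\gamma(E)$.

It therefore suffices to show that $\gamma:=\gamma(E)>0$ implies
$E\notin\Sigma_\lambda$. Set $z=E$ from now on. By \eqref{eq:transfer},
\begin{align}
  |D_I|&\leq e^{\gamma|I|+o(M)}\qquad(|I|\leq M),
  \label{eq:upper}
\end{align}
and among any three consecutive positive integers there is an $M$ with
\begin{align}
  \max_\varphi|D_M|&\geq e^{\gamma M}/10 .
  \label{eq:lower}
\end{align}

\emph{Step 2: a large determinant around every site.}
Fix $y>0$ so large that $|E|+2\cosh(y/2)\leq e^{y/2+\gamma/4}$. For a large
denominator $q$, put $m=\lfloor\gamma q/(4y)\rfloor$, and choose $M$ satisfying
\eqref{eq:lower} with $q+2m\leq M\leq q+2m+2$.

By \eqref{eq:recurrence}, $D_M$ is a trigonometric polynomial in $\varphi$ of
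degree at most $M/2$. Since $\lambda\leq1$, the analytic continuation of
$|c_j|^2$ to $|\Im\varphi|=y$ has modulus at most $(2\cosh(y/2))^2$. On these
lines, induction in \eqref{eq:recurrence} gives
$|D_M|\leq(|E|+2\cosh(y/2))^M$. Shifting the contour, we find that the Fourier
coefficients of $D_M$ with $|k|\geq q/2$ have modulus at most
\begin{align*}
  e^{(M-q)y/2+\gamma M/4}&\leq e^{y}e^{\gamma M/2}.
\end{align*}
Hence $D_M=P+O(Me^{\gamma M/2})$ for real $\varphi$, where $P$ contains only
harmonics with $|k|<q/2$. By \eqref{eq:lower} and
Lemma~\ref{lem:interpolation}(b), at every phase, any $q$ consecutive
translates of $[1,M]$ include an interval $I$ with
\begin{align}
  |D_I|&\geq e^{\gamma M-o(M)}.
  \label{eq:good}
\end{align}
As $M-2m\geq q$, every site $x$ lies in such an interval $I=[a,b]$ with
$a+m\leq x\leq b-m$.

\emph{Step 3: invertibility.}
Let $G=(E-K_\varphi|_I)^{-1}$ for this interval. Cramer's rule,
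\eqref{eq:upper}, \eqref{eq:good} and Lemma~\ref{lem:interpolation}(a) give,
for $j\leq k$ in $I$,
\begin{align*}
  |G_{jk}|=|G_{kj}|
  &=\frac{|D_{[a,j-1]}|\,|c_j\cdots c_{k-1}|\,|D_{[k+1,b]}|}{|D_I|}
  \leq e^{-\gamma(k-j)+o(M)}.
\end{align*}
For $\psi\in\ell^2(\Z)$ and $f=(E-K_\varphi)\psi$,
\begin{align*}
  \psi_x&=\sum_{j\in I}G_{xj}f_j
  +G_{xa}\overline{c_{a-1}}\,\psi_{a-1}+G_{xb}c_b\psi_{b+1}.
\end{align*}
Thus $|\psi_x|\leq e^{o(M)}\sum_{|j-x|\leq M}(|f_j|+e^{-\gamma m}|\psi_j|)$ for
every $x$. Young's inequality gives
\begin{align*}
  \norm{\psi}&\leq e^{o(M)}\bigl(\norm{f}+e^{-\gamma m}\norm{\psi}\bigr).
\end{align*}
The ratio $m/M$ has a positive limit as $q\to\infty$, so for one sufficiently
large $q$ the last term can be absorbed on the left. Then
$\norm{\psi}\leq C\norm{(E-K_\varphi)\psi}$, with $C$ independent of $\varphi$.
No $K_\varphi$ has spectrum in $(E-1/C,E+1/C)$, and so
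$E\notin\operatorname{supp}\nu_\lambda=\Sigma_\lambda$.
\end{proof}

\begingroup
\small
\raggedright
\endgroup
\end{document}
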